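\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\one}{\mathbf 1}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\pf}{\noindent Proof: }

\begin{document}
\title{Reconstruction and Separated Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He proved that if $A$ and $B$ are hypomorphic symmetric matrices, then $A+tJ$ and $B+tJ$ have the same lowest eigenspace for $t$ in some interval. We find the exact half-line on which this holds. We then prove that, if the rows of $A$ are well separated, a single permutation matches all eigenspaces for all $t$, so that $A$ is reconstructible. In particular, a graph of maximum degree $\Delta$ is reconstructible if any two neighbourhoods differ in at least $C\log\Delta$ vertices, or if it has minimum degree at least $3$ and girth at least $500+50\log\log\Delta$. The proof rests on a sharp bound for the vertex cover polynomial at negative arguments.
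\end{abstract}

\section{Introduction}
Throughout, $n\geq 3$, matrices are real and symmetric, and logarithms are to base $2$. Write $A\cong B$ if $B=\tau A\tau^t$ for a permutation matrix $\tau$. Let $A_i$ be $A$ with row and column $i$ removed.

\begin{defn}
Two $n\times n$ matrices $A$ and $B$ are hypomorphic if $A_i\cong B_i$ for all $i$. We call $A$ reconstructible if $A\cong B$ for every $B$ hypomorphic to $A$.
\end{defn}
The matrix form of the Kelly--Ulam conjecture is the following. It is open even for adjacency matrices of graphs; see \cite{survey} for a recent survey.
\begin{conj}\label{alg}
Every $n\times n$ real symmetric matrix is reconstructible.
\end{conj}
Let $\one$ be the all-ones column vector and $J=\one\one^t$. We write $\lambda_n(M)$ for the lowest eigenvalue of $M$, and $eigen_\lambda(M)$ for the kernel of $M-\lambda I$. The next theorem is due to Tutte \cite{tu}, and appears in this form in \cite{he1}.
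\begin{thm}[Tutte]\label{tutte}
If $A$ and $B$ are hypomorphic, then $A+tJ$ and $B+tJ$ have the same characteristic polynomial for every real $t$.
\end{thm}
The main theorem of He \cite{he1} says that for $t$ in some open interval, the lowest eigenspaces of $A+tJ$ and $B+tJ$ are one dimensional and equal. Godsil and McKay \cite{gm} showed that the projection of $\one$ onto each eigenspace is reconstructible; see \cite{he2} for matrices, and \cite{ha,sp} for versions that use only spectral data. These results do not determine the eigenvectors orthogonal to $\one$. Whether a simple eigenvector of that kind is determined up to a permutation is the last conjecture of \cite{he2}. Accordingly, the reconstruction theorems obtained along these lines \cite{gm,hong,wwg} require that the graph, or one of its vertex-deleted subgraphs, have at most one independent eigenvector orthogonal to $\one$.

We shall reach all the eigenvectors, under hypotheses of a different kind. Put $[n]=\{1,\dots,n\}$.
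\begin{defn}
For distinct $u,v\in[n]$ let
$$D(u,v)=\{w\in[n]\setminus\{u,v\}\mid a_{uw}\neq a_{vw}\}.$$
A set $R\subseteq[n]$ is resolving if it meets $D(u,v)$ for all distinct $u,v\notin R$. The graph $G(A)$ on $[n]$ joins distinct $u$ and $v$ when $a_{uv}\neq0$.
\end{defn}

\begin{thm}[Main Theorem]\label{main}
Let $A$ and $B$ be hypomorphic $n\times n$ matrices.
\begin{enumerate}
\item There is $t_*\in(-\infty,\infty]$, depending only on $A$, such that for all $t<t_*$ the lowest eigenspaces of $A+tJ$ and $B+tJ$ are one dimensional and equal. If $t_*$ is finite, they are not one dimensional at $t=t_*$.
\item Let $\Delta\geq2$ bound the degrees of $G(A)$, and put $L=10^7\log\Delta$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $A$ has a resolving set with fewer than $(n-2)/(2\log n+1)$ elements;
\item[(b)] outside some set of at most $n/L$ indices, all distinct $u,v$ satisfy $|D(u,v)|\geq L$;
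\item[(c)] $G(A)$ has minimum degree at least $3$ and girth at least $500+50\log\log\Delta$.
\end{enumerate}
Then there is a permutation matrix $\tau$ with $B=\tau A\tau^t$. In particular,
$$eigen_\lambda(B+tJ)=\tau\, eigen_\lambda(A+tJ)\qquad\mbox{for all } t,\lambda\in\mathbb R.$$
\end{enumerate}
\end{thm}
Part 1 is a short deduction from the theorems of Tutte and Godsil--McKay. It marks the limit of He's statement, since beyond $t_*$ a permutation can be necessary. Part 2 is the main contribution, and to our knowledge each of its three cases is new even for graphs. It assumes nothing about $B$ beyond hypomorphism. Unlike the theorems on almost all graphs \cite{mu1,bo}, it does not ask that the large induced subgraphs be asymmetric or pairwise distinct. We have not optimized the constants.

By (b), any counterexample to Conjecture \ref{alg} has more than $n/(2L)$ disjoint pairs of rows that differ in fewer than $L$ places. This gives a condition on the eigenvalues alone.
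\begin{cor}\label{spec}
Let $G$ be a graph on $n$ vertices with degrees at most $\Delta$, and let $L$ be as above. If at most $n/(4L)$ eigenvalues of $G$, counted with multiplicity, satisfy $\lambda^2<L+2$, then $G$ is reconstructible.
\end{cor}

Our model is the counting method for \emph{edge} reconstruction due to Lov\'asz \cite{lo}, M\"uller \cite{mu2} and Nash-Williams \cite{nw}, extended to group actions in \cite{ackr}. Combining it with a count of embeddings that depends on the maximum degree is an idea of Caunter and Nash-Williams and of Pyber; see \cite{py}. In the edge problem, a map fails on a set of edges, and all of them must be deleted. In the vertex problem it fails on a set of pairs, and any vertex cover of those pairs may be deleted. The new step is to show that the resulting alternating sums are still exponentially small.

The paper is arranged as follows. After fixing notation, we treat the perturbation by $J$. We then bound the vertex cover polynomial and derive a comparison theorem, which shows that in a counterexample the submatrix on any resolving set has many embeddings. Next we bound the automorphism group of a matrix with separated rows. The last section constructs resolving sets with few embeddings.

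\section{Notations}
\begin{enumerate}
\item $A[R]$ is the principal submatrix of $A$ on $R\subseteq[n]$.
\item An embedding of a matrix $M'$ into a matrix $M$ is an injection $f$ between their index sets with $m_{f(u)f(v)}=m'_{uv}$ for all $u,v$. An automorphism of $M$ is an embedding of $M$ into itself.
\item $\emb(R)$ is the number of embeddings of $A[R]$ into $A$.
\item Distances, connectedness and neighbourhoods $N(u)$ refer to $G(A)$.
\end{enumerate}
We need two lemmas. The first is Kelly's \cite{ke}, whose proofs carry over to matrices.
\begin{lem}[Kelly]\label{kelly}
Let $A$ and $B$ be hypomorphic. For each matrix $M$ of order $k<n$, they have the same number of principal submatrices isomorphic to $M$. If $G(A)$ is disconnected, then $A\cong B$.
\end{lem}
\pf Each principal submatrix of order $k$ lies in exactly $n-k$ of the $A_i$. This gives the first claim. A connected graph has at least two connected vertex-deleted subgraphs, while a disconnected graph on $n\geq3$ vertices has at most one. So if $G(A)$ is disconnected, so is $G(B)$. Each copy of a connected $M$ lies in a single component. By downward induction on the order of $M$, the number of components isomorphic to $M$ is the same in $A$ and $B$. Q.E.D.

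\begin{lem}\label{conn}
Suppose that $G(A)$ is connected with degrees at most $\Delta$, and that every vertex is within distance $r$ of a set $Z$. Then $Z$ lies in a connected set $S$ with $|S|\leq(2r+1)|Z|$, and $\emb(S)\leq n\Delta^{|S|}$.
\end{lem}
\pf Join two points of $Z$ if their distance is at most $2r+1$. This graph is connected, as one sees by sending each vertex of $G(A)$ to a nearest point of $Z$. For each edge of a spanning tree, add to $Z$ the at most $2r$ inner vertices of a shortest path. This gives $S$. Order $S$ so that each vertex after the first has an earlier neighbour. An embedding has at most $n$ choices for the first vertex and $\Delta$ for each of the others. Q.E.D.

\section{Perturbation by $J$}
For a matrix $M$ put $\phi_M(x)=\det(xI-M)$ and $w_M(x)=\one^t(xI-M)^{-1}\one$.
\begin{lem}[Godsil--McKay]\label{walk}
If $A$ and $B$ are hypomorphic, then $A^k\one=B^k\one$ for all $k\geq0$.
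\end{lem}
\pf We have $\det(xI-M-tJ)=\phi_M(x)(1-tw_M(x))$. So Theorem \ref{tutte} gives $\phi_A=\phi_B$ and $w_A=w_B$. Let $x$ be large and $Q=(xI-A)^{-1}$. By block inversion, $Q-Qe_ie_i^tQ/q_{ii}$ is $(xI-A_i)^{-1}$ bordered by zeros, and $q_{ii}=\phi_{A_i}/\phi_A$. Hence
$$(Q\one)_i^2=\frac{\phi_{A_i}}{\phi_A}\,(w_A-w_{A_i}).$$
The right side is the same for $B$, and $(Q\one)_i>0$ for large $x$. Thus $(xI-A)^{-1}\one=(xI-B)^{-1}\one$ for large $x$. Now expand in powers of $1/x$. Q.E.D.

\medskip
Let $W$ be the span of the vectors $A^k\one$. Let $\nu(t)$ be the lowest eigenvalue of $A+tJ$ on $W$. Let $\mu$ be the lowest eigenvalue of $A$ on $W^\perp$, with $\mu=\infty$ if $W^\perp=0$.
\begin{thm}\label{range}
Part 1 of the Main Theorem holds with $t_*=\sup\{t\mid\nu(t)<\mu\}$.
\end{thm}
\pf By Lemma \ref{walk}, $A$ and $B$ agree on $W$. Both $W$ and $W^\perp$ are invariant under $A$, $B$ and $J$, and $J$ vanishes on $W^\perp$. Since $\phi_A=\phi_B$, the restrictions of $A$ and $B$ to $W^\perp$ have the same eigenvalues.

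The vector $\one$ is cyclic for $A+tJ$ on $W$. So $\nu(t)$ is simple on $W$, and a unit eigenvector $y\in W$ satisfies $\nu'(t)=(\one^ty)^2>0$. Also $\nu(t)\leq\one^tA\one/n+tn$, which tends to $-\infty$ with $t$. Therefore $t_*>-\infty$. For $t<t_*$ we have $\nu(t)<\mu$, and both lowest eigenspaces are $\mathbb Ry$. If $t_*$ is finite, then $\nu(t_*)=\mu$, and the lowest eigenvalue occurs on both $W$ and $W^\perp$. Q.E.D.

\medskip
For example, let $A$ and $B$ be the adjacency matrices of the $4$-cycles $1234$ and $1324$. They are hypomorphic, and $t_*=-1$. For every $t>-1$ the lowest eigenspaces are spanned by $(1,-1,1,-1)^t$ and $(1,1,-1,-1)^t$ respectively. So a statement valid for all $t$ must allow a permutation.

\section{Vertex Covers and Comparison Theorem}
\begin{defn}
Let $H$ be a graph, with loops allowed. A cover of $H$ is a set of vertices meeting every edge and every loop. Put $C_H(z)=\sum_Fz^{|F|}$, where $F$ runs over the covers.
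\end{defn}
\begin{lem}\label{cover}
If $H$ has $m$ vertices and $0\leq\epsilon\leq1-1/\sqrt2$, then $|C_H(-\epsilon)|\leq(1-\epsilon)^m$.
\end{lem}
\pf Put $\rho=1-\epsilon$, so that $\epsilon\leq\rho$ and $\rho^2\geq1/2$. We use induction on $m$; for $m=0$ we have $C_H=1$. Take a vertex $v$. If $v$ has a loop, then $C_H=zC_{H-v}$. If $v$ is isolated, then $C_H=(1+z)C_{H-v}$. In both cases the bound follows.

Otherwise $v$ has no loop and has $d\geq1$ neighbours. A cover contains $v$, or else it contains all these neighbours. So $C_H=zC_{H-v}+z^dC_{H'}$, where $H'$ is $H$ without $v$ and its neighbours. Hence
$$\frac{|C_H(-\epsilon)|}{\rho^m}\leq\frac\epsilon\rho+\frac{\epsilon^d}{\rho^{d+1}}\leq\frac\epsilon\rho+\frac\epsilon{\rho^2}=\frac{1-\rho^2}{\rho^2}\leq1.$$
Q.E.D.

\medskip
Equality holds for the edgeless graph. At $\epsilon=1-1/\sqrt2$ it also holds for a perfect matching, and for larger $\epsilon\leq 1$ a single edge violates the bound.

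\begin{thm}[Comparison Theorem]\label{comp}
Let $R$ be a resolving set of $A$, and let $m=n-|R|\geq1$. If
$$2\,\emb(R)<2^{m/2},$$
then $A$ is reconstructible.
\end{thm}
\pf Let $B$ be hypomorphic to $A$, and let $M$ be either $A$ or $B$. By Lemma \ref{kelly} there are exactly $\emb(R)$ embeddings $f$ of $A[R]$ into $M$. Fix one. For $u\notin f(R)$, there is at most one $p\notin R$ with
$$m_{u f(r)}=a_{pr}\quad\mbox{for all } r\in R,$$
because $R$ is resolving. Call it $p(u)$ if it exists. Define a graph $H_f$ on the $m$ indices outside $f(R)$ as follows.
\begin{enumerate}
\item Put a loop at $u$ if $p(u)$ does not exist, or if $m_{uu}\neq a_{p(u)p(u)}$.
\item Join distinct $u,v$ for which $p(u)$ and $p(v)$ exist, if $p(u)=p(v)$ or $m_{uv}\neq a_{p(u)p(v)}$.
\end{enumerate}
Let $F$ be disjoint from $f(R)$, and put $Y=[n]\setminus F$. An embedding of $M[Y]$ into $A$ that extends $f^{-1}$ must send each $u\in Y\setminus f(R)$ to $p(u)$. So there is at most one, and it exists exactly when $F$ is a cover of $H_f$.

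Write $\sum_fC_{H_f}(z)=\sum_jc_j(M)z^j$. By the last paragraph, $c_j(M)$ counts the pairs $(Y,g)$ where $|Y|=n-j$ and $g$ is an embedding of $M[Y]$ into $A$ whose image contains $R$. The number of such $g$ depends only on the isomorphism class of $M[Y]$. Lemma \ref{kelly} therefore gives $c_j(A)=c_j(B)$ for all $j\geq1$. Thus the polynomial
\begin{equation}\label{psi}
\Psi(z)=\sum_{f:\,A[R]\to A}C_{H_f}(z)-\sum_{f:\,A[R]\to B}C_{H_f}(z)
\end{equation}
is the constant $c_0(A)-c_0(B)$. Evaluating at $z=-(1-1/\sqrt2)$ and using Lemma \ref{cover}, we get
$$|c_0(A)-c_0(B)|\leq2\,\emb(R)\,2^{-m/2}<1.$$
But $c_0(M)$ is the number of isomorphisms from $M$ to $A$. Hence $c_0(B)=c_0(A)\geq1$. Q.E.D.

\medskip
The same argument allows much less than a hypomorphism.
\begin{cor}
Suppose that $A$ has a resolving set $R$ with $|R|\leq n/(10\log n)$, and let $1\leq\ell\leq n/30$. If the $n\times n$ matrix $B$ has the same principal submatrices of order $n-\ell$ as $A$, up to isomorphism and with multiplicity, then $A\cong B$.
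\end{cor}
\pf Counting as in Lemma \ref{kelly}, the principal submatrices of every order at most $n-\ell$ agree. So each sum in (\ref{psi}) has $\emb(R)\leq2^{n/10}$ terms, and $\deg\Psi<\ell$. On $[-2/7,-1/7]$, Lemma \ref{cover} gives $|\Psi|\leq2\cdot2^{n/10}(6/7)^m$, where $m\geq0.9n$. The affine map of this interval onto $[-1,1]$ sends $0$ to $3$. By Chebyshev's inequality, a polynomial of degree at most $k$ that is bounded by $1$ on $[-1,1]$ has absolute value at most $T_k(3)\leq6^k$ at $3$. Hence
$$|c_0(A)-c_0(B)|=|\Psi(0)|\leq6^{n/30}\,2^{n/10}\,(6/7)^{0.9n}<1.$$
Q.E.D.

\section{Automorphisms of Separated Matrices}
To bound $\emb(R)$ we must bound a group. Doing so by fixing points that distinguish many pairs goes back to Babai \cite{ba}. Related bounds for general permutation groups of large minimal degree are in \cite{kps}. The version we need has an elementary proof.

\begin{thm}\label{group}
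Let $\Gamma$ be a group of automorphisms of an $s\times s$ matrix $M$, with all orbits of size at most $K$. Let $d\geq2$. Suppose that $|D(u,v)|\geq d$, computed in $M$, whenever $u\neq v$ lie in the same orbit. Then
$$\log|\Gamma|\leq\frac sd\left(8\log K+128(\log d)^2\right).$$
\end{thm}
\pf Put $\Phi(\Gamma)=\sum_v\log|\Gamma v|$, so that $0\leq\Phi(\Gamma)\leq s\log K$. For a point $w$ with stabilizer $\Gamma_w$, put $\gamma(w)=\Phi(\Gamma)-\Phi(\Gamma_w)$. Suppose that $\Gamma$ is nontrivial, and let $O$ be a largest orbit, of size $k$. We claim that some $w$ satisfies
\begin{equation}\label{gain}
\gamma(w)\geq\frac d2\quad\mbox{if } k<d^8,\qquad\qquad\gamma(w)\geq\frac d8\log k\quad\mbox{if } k\geq d^8.
\end{equation}

For orbits $P$ and $Q$, choose a most frequent entry $c(P,Q)=c(Q,P)$ of the block $P\times Q$. The rows of this block are permutations of each other, so $c(P,Q)$ is most frequent in each row. Let $e(P,Q)$ be the number of entries in a row of the block that differ from $c(P,Q)$. Then $|P|\,e(P,Q)=|Q|\,e(Q,P)$.

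Let $p\in P$ and $q\in Q$, with $m_{pq}\neq c(P,Q)$. The orbit $\Gamma_pq$ lies in $\{q'\in Q\mid m_{pq'}=m_{pq}\}$. This set has size at most $e(P,Q)$ and at most $|Q|/2$. Consequently
\begin{equation}\label{split}
\gamma(p)\geq\sum_{Q:\ e(P,Q)>0}e(P,Q)\max\left(1,\ \log\frac{|Q|}{e(P,Q)}\right).
\end{equation}
Take distinct $u,v\in O$. If $w\in D(u,v)\cap Q$, then $m_{uw}$ or $m_{vw}$ differs from $c(O,Q)$. So $\sum_Qe(O,Q)\geq d/2$, and (\ref{split}) gives $\gamma(u)\geq d/2$.

Now let $k\geq d^8$. Then $k^{1/4}\geq d\,k^{1/8}\geq(d/8)\log k$. Consider the orbits $Q$ with $e(O,Q)>0$.
\begin{enumerate}
\item If one of them has $|Q|\leq k^{1/2}$, then $\gamma(q)\geq e(Q,O)\geq k/|Q|\geq k^{1/2}$ for $q\in Q$.
\item If one of them has $e(O,Q)\geq k^{1/4}$, then $\gamma(u)\geq k^{1/4}$.
\item Otherwise all of them have $|Q|/e(O,Q)\geq k^{1/4}$, and (\ref{split}) gives $\gamma(u)\geq\frac d2\cdot\frac14\log k$.
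\end{enumerate}
This proves (\ref{gain}).

Replace $\Gamma$ by $\Gamma_w$, which still satisfies the hypotheses, and repeat until the group is trivial. Each step lowers $\log|\Gamma|$ by at most $\log k$. By (\ref{gain}), the steps with $k\geq d^8$ lower it by at most $(8/d)\,s\log K$ in total. Once $k<d^8$ we have $\Phi\leq8s\log d$. So at most $16s(\log d)/d$ steps remain, and each lowers $\log|\Gamma|$ by at most $8\log d$. Q.E.D.

\section{Proof of the Main Theorem}
Part 1 is Theorem \ref{range}. In Part 2, the statement on eigenspaces follows from $B=\tau A\tau^t$, because $\tau J\tau^t=J$. By Lemma \ref{kelly} we may assume that $G(A)$ is connected. In each case we find a set $R$ to which the Comparison Theorem applies.

\medskip
\noindent{\bf Case (a).} Let $R$ be the given set and $s=|R|$. Then $\emb(R)\leq n^s$, and the hypothesis says that $1+s\log n<(n-s)/2$.

\medskip
\noindent{\bf Case (b).} At least two indices are not exceptional, so $n>L$. Since $D(u,v)\subseteq N(u)\cup N(v)$, at most one nonexceptional index has degree less than $L/2$. Add it to the exceptional set and call the result $X$. Then $|X|\leq2n/L$. Put $d=L/400$, so that $d\geq25000$.

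We first find a set $R_0$ with $|R_0|\leq n/50$ and
\begin{equation}\label{hit}
|R_0\cap D(u,v)|\geq d\quad\mbox{for all distinct } u,v\notin X.
\end{equation}
Consider the sets $N(u)$ for $u\notin X$, and the sets $D(u,v)$ for distinct $u,v\notin X$ at distance at most $2$. There are at most $n\Delta^2$ of them, with sizes between $L/2$ and $2\Delta$. Select each index independently with probability $1/100$. The expected number selected in any one of these sets is at least $2d$. By Chernoff's bound, fewer than $d$ are selected in it with probability at most $e^{-d/4}\leq\Delta^{-6000}$. Whenever this happens, add the whole set to the selection. The expected size of the result is at most $n/100+2n\Delta^{3-6000}\leq n/50$. Let $R_0$ be an outcome of at most this size. If $u$ and $v$ are at distance at least $3$, then $N(u)\subseteq D(u,v)$. So (\ref{hit}) holds.

Next let $Z$ be a maximal subset of $[n]\setminus X$ with pairwise distances at least $3$. Its points have disjoint neighbourhoods, so $|Z|\leq2n/L$. Every index is within distance $2$ of $X\cup Z$. Lemma \ref{conn} gives a connected set $S\supseteq X\cup Z$ with $|S|\leq20n/L$. For each point of $R_0$ at distance $2$ from $S$, choose a neighbour of it that is adjacent to $S$. Let $R$ consist of $S$, $R_0$ and these neighbours. Then
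$$s=|R|\leq\frac n{25}+\frac{20n}L\leq\frac n{20}.$$
Since $X\subseteq R$, (\ref{hit}) shows that $R$ is resolving.

Let $\Gamma$ be the group of automorphisms of $A[R]$ that fix $S$ pointwise. Each point of $R$ is within distance $2$ of $S$ in $G(A[R])$, so the orbits of $\Gamma$ have size at most $\Delta^2$. Points in nontrivial orbits lie outside $X$. By (\ref{hit}), Theorem \ref{group} applies to $A[R]$, and
$$\log|\Gamma|\leq s\left(\frac{16\log\Delta}d+\frac{128(\log d)^2}d\right)\leq1.2\,s\leq0.06\,n.$$
Two embeddings of $A[R]$ with the same image and the same restriction to $S$ differ by an element of $\Gamma$. Therefore
$$\emb(R)\leq\binom ns\cdot n\Delta^{|S|}\cdot|\Gamma|.$$
Here $\binom ns\leq(20e)^{n/20}\leq2^{0.29n}$. Also $1+\log n+|S|\log\Delta\leq0.01n$, since $n>10^7$. Hence
$$\log(2\,\emb(R))\leq0.36\,n<\frac{n-s}2.$$

\medskip
\noindent{\bf Case (c).} Here $\Delta\geq3$. Put
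$$b=\log\Delta,\qquad k=16+2\lceil\log b\rceil,\qquad p=2^{-k},\qquad r=6k.$$
The girth exceeds $4r$. Moreover $56(2b+1)(2r+1)\leq2184\,bk\leq2^k$.

For each vertex $v$ choose three neighbours, and grow from each of them, away from $v$, a complete binary tree with $r$ levels. The bounds on degree and girth make this possible, and make the three trees disjoint. In particular $n\geq2^r=p^{-6}$.

Make each vertex \emph{closed} with probability $p$ and \emph{marked} with probability $p^2$, all choices being independent. Say that a rooted tree \emph{succeeds} if it has a path from the root to a marked vertex with no closed vertex on it. Let $x_j$ be the probability that a complete binary tree with $j$ levels does not succeed, and let $y_j=1-x_j$. The sequence $x_j$ is nonincreasing, and
$$x_0=1,\qquad x_{j+1}=p+(1-p)(1-p^2)x_j^2.$$
Thus $y_1\geq p^2/2$, and $y_{j+1}\geq(1-p)y_j(2-y_j)\geq\sqrt2\,y_j$ as long as $y_j\leq1/2$. So $x_{4k+1}\leq1/2$. From then on $x_{j+1}\leq p+x_j/2$, whence $x_r\leq x_{5k+1}\leq3p$.

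Call $v$ \emph{bad} if at most one of its three trees succeeds. This has probability at most $27p^2$. Let $F$ be the set of closed vertices, and $Z$ the set of vertices that are marked or bad. The expected size of $Z$ is at most $28p^2n$. So we can fix an outcome with
\begin{equation}\label{surplus}
|F|-(2b+1)(2r+1)|Z|\geq pn/2.
\end{equation}
Every vertex is within distance $r$ of $Z$. Take $S\supseteq Z$ as in Lemma \ref{conn}, and put $R=S\cup([n]\setminus F)$.

A vertex outside $R$ is not bad, so it has two neighbours in $R$. No other vertex is adjacent to both, as there is no $4$-cycle. Hence $R$ is resolving.

A vertex of $R\setminus S$ is neither closed nor bad. So it lies on a path in $R$ of length at most $2r$ with both ends in $S$. An embedding sends this path to a path of $G(A)$. Since the girth exceeds $4r$, the image path is determined by its ends. Thus an embedding of $A[R]$ is determined by its restriction to $S$, and $\emb(R)\leq n\Delta^{|S|}$. As $m=n-|R|\geq|F|-|S|$, (\ref{surplus}) gives
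$$m-2\log(2\,\emb(R))\geq|F|-(2b+1)|S|-2-2\log n\geq\frac{pn}2-2-2\log n.$$
The right side is positive, because $pn\geq n^{5/6}$ and $n\geq2^{108}$.

\medskip
In all three cases the Comparison Theorem gives $A\cong B$. Q.E.D.

\medskip
\noindent Proof of Corollary \ref{spec}: Suppose that $G$ is not reconstructible, and let $A$ be its adjacency matrix. Take a maximal family of disjoint pairs $\{u_j,v_j\}$, $1\leq j\leq h$, with $|D(u_j,v_j)|<L$. Since (b) fails, $2h>n/L$. The vectors $\xi_j=(e_{u_j}-e_{v_j})/\sqrt2$ are orthonormal, and $\|A\xi_j\|^2<(L+2)/2$. By Ky Fan's minimum principle, the $h$ smallest eigenvalues of $A^2$ have sum less than $h(L+2)/2$. They are nonnegative, so more than $h/2>n/(4L)$ of them are less than $L+2$. This contradicts the hypothesis. Q.E.D.

\medskip
We have not proved Conjecture \ref{alg} in full, nor He's conjecture on simple eigenvectors for matrices outside (a), (b) and (c). The proof of the Comparison Theorem adapts at once to nonsymmetric matrices, for which Stockmeyer \cite{st} gave counterexamples to reconstruction. So this theorem alone cannot dispose of matrices with many nearly equal rows. An argument for those must use symmetry in an essential way, as Tutte's theorem and He's comparison of angles do. A nearer question is whether $L$ in (b), or the girth in (c), can be replaced by an absolute constant.

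\begin{thebibliography}{99}
\bibitem{ackr} N. Alon, Y. Caro, I. Krasikov and Y. Roditty, Combinatorial reconstruction problems, J. Combin. Theory Ser. B 47 (1989), 153--161.
\bibitem{ba} L. Babai, On the order of uniprimitive permutation groups, Ann. of Math. 113 (1981), 553--568.
\bibitem{bo} B. Bollob\'as, Almost every graph has reconstruction number three, J. Graph Theory 14 (1990), 1--4.
\bibitem{survey} E. Dufresne, G. Jeronimo, J. Kenkel, H. Lindo and N. Villamizar, Shuffling the deck: invariant theory and the graph reconstruction conjecture, arXiv:2604.16567.
\bibitem{gm} C. D. Godsil and B. D. McKay, Spectral conditions for the reconstructibility of a graph, J. Combin. Theory Ser. B 30 (1981), 285--289.
\bibitem{ha} E. M. Hagos, The characteristic polynomial of a graph is reconstructible from the characteristic polynomials of its vertex-deleted subgraphs and their complements, Electron. J. Combin. 7 (2000), R12.
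\bibitem{he1} H. He, Reconstruction and higher dimensional geometry, arXiv:math/0511475.
\bibitem{he2} H. He, Eigenvectors and reconstruction, arXiv:math/0607142.
\bibitem{hong} Y. Hong, An eigenvector condition for reconstructibility, J. Combin. Theory Ser. B 32 (1982), 353--354.
\bibitem{ke} P. J. Kelly, A congruence theorem for trees, Pacific J. Math. 7 (1957), 961--968.
\bibitem{kps} J. Kempe, L. Pyber and A. Shalev, Permutation groups, minimal degrees and quantum computing, Groups Geom. Dyn. 1 (2007), 553--584.
\bibitem{lo} L. Lov\'asz, A note on the line reconstruction problem, J. Combin. Theory Ser. B 13 (1972), 309--310.
\bibitem{mu1} V. M\"uller, Probabilistic reconstruction from subgraphs, Comment. Math. Univ. Carolinae 17 (1976), 709--719.
\bibitem{mu2} V. M\"uller, The edge reconstruction hypothesis is true for graphs with more than $n\log_2n$ edges, J. Combin. Theory Ser. B 22 (1977), 281--283.
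\bibitem{nw} C. St. J. A. Nash-Williams, The reconstruction problem, in Selected Topics in Graph Theory, Academic Press, 1978, 205--236.
\bibitem{py} L. Pyber, The edge reconstruction of Hamiltonian graphs, J. Graph Theory 14 (1990), 173--179.
\bibitem{sp} T. J. Spier, Efficient reconstruction of the characteristic polynomial, arXiv:2503.17853.
\bibitem{st} P. K. Stockmeyer, The falsity of the reconstruction conjecture for tournaments, J. Graph Theory 1 (1977), 19--25.
\bibitem{tu} W. T. Tutte, All the king's horses, in Graph Theory and Related Topics, Academic Press, 1979, 15--33.
\bibitem{wwg} W. Wang, W. Wen and S. Guo, A characterization of generalized cospectrality of rooted graphs with applications in graph reconstruction, arXiv:2408.02488.
\end{thebibliography}
\end{document}
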